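\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gY}{\mathfrak{g}_Y}

\begin{document}

\begin{center}
{\large\bf The Smallest Model of Gauged Baryon Number\\
with Naturally Vanishing Kinetic Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Carone and Murayama proposed that kinetic mixing between the baryon number
and hypercharge gauge bosons is kept small by a nonabelian embedding and the
condition $\Tr(BY)=0$. Their model needs a chiral fourth family and is now
excluded. We show that if the mixing is also to be insensitive to the heavy
masses at one loop, the light fermions must obey much stronger sum rules:
either their baryon numbers cancel at each hypercharge, or their hypercharges
cancel at each baryon number. For new fermions that are vector-like under the
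standard model and have ordinary electric charges, we prove that at least
fourteen Weyl components are needed, whatever the gauge group and the heavy
spectrum. The minimal models in current use, with six or eight, therefore have
no such completion. We construct a model with exactly fourteen. Its new
fermions are colorless, its baryon number gauge boson can be light, and a
discrete gauge symmetry makes the proton exactly stable.
\end{abstract}

\section{Introduction}

In Ref.~\cite{CM}, Carone and Murayama asked whether a gauge boson $\gamma_B$
coupled to baryon number can avoid coupling to leptons without fine-tuning.
The difficulty is the kinetic mixing term \cite{Holdom}
\begin{equation}
{\cal L}_{mix}=-\frac{c}{2}\,F_B^{\mu\nu}F^Y_{\mu\nu},
\qquad c\equiv g'g_B\,\kappa .
\label{mix}
\end{equation}
Their solution has two parts. A nonabelian symmetry, broken at a high scale
$M$, forbids this term at tree level. The light particles satisfy $\Tr(BY)=0$,
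so that $c$ does not run at one loop above the mass $\Lambda$ of the new
fermions. In their example the new fermions are the sixteen Weyl components of
a chiral fourth family, which Higgs measurements have since ruled out
\cite{DY}.

Later models cancel the anomalies with fermions that are vector-like under the
standard model. Eight Weyl components suffice \cite{DFW,FOP}, or even six
\cite{FP}, and one spectrum with eight has $\Tr(BY)=0$ \cite{DF,DY}. In this
setting the boundary condition $c=0$ is either imposed by hand
\cite{DiMauro} or attributed to an unspecified nonabelian embedding \cite{DY}.
Explicit embeddings have other drawbacks. The model of Ref.~\cite{FRT} has no
stage with a separate unbroken U(1)$_B$. The closest construction to ours, the
SU(4)$\times$SU(3)$\times$SU(3) model of Ref.~\cite{FO}, has such a stage.
However, it contains 36 colorless Weyl fermions of fractional charge, predicts
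a stable colored or fractionally charged particle, and allows proton decay at
dimension nine.

It has thus remained open which spectra can have their small mixing explained
by a gauge symmetry, and how many new fermions this takes. In this paper we
derive sum rules that every such spectrum must obey, and we determine the
minimum number exactly. For vector-like fermions with ordinary charges it is
fourteen. The lower bound holds for any compact gauge group and any number of
heavy fields. The model that attains it has fewer new light fermions than that
of Ref.~\cite{CM}, and none of them is colored, fractionally charged, or chiral
under the standard model.

Section~2 defines naturalness and derives the sum rules and the bound.
Section~3 presents the model. In Section~4 we compute the mixing that remains
at low energies and the resulting leptonic width of the $\gamma_B$. Section~5
contains our conclusions.

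\section{Constraints on the Spectrum}

Consider a weakly coupled, anomaly-free gauge theory in four dimensions. Its
compact gauge group $G$ is broken at the scale $M$ to
\[
\mbox{SU(3)}_C\times\mbox{SU(2)}_L\times\mbox{U(1)}_Y\times\mbox{U(1)}_B .
\]
Particles that decouple at $M$ will be called heavy. The light fermions are the
three ordinary families, with their usual baryon numbers, and a set $X$ of new
fermions with $N$ Weyl components. All fermions are written as left-handed
fields.

\subsection{Threshold Corrections}

Split heavy multiplets are a well-known source of kinetic mixing \cite{thr}.
The one-loop matching condition is \cite{match}
\begin{equation}
\kappa(\mu)=\kappa_G-\frac{1}{48\pi^2}\Big[
\Tr_V\,BY\Big(1-21\ln\frac{M_V}{\mu}\Big)
+4\,\Tr_F\,BY\ln\frac{M_F}{\mu}+\Tr_S\,BY\ln\frac{M_S}{\mu}\Big].
\label{thresh}
\end{equation}
Here $\kappa_G$ comes from the $G$-invariant kinetic terms. The traces run over
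heavy real vectors, Weyl fermions and physical real scalars. For comparison,
the ordinary quarks give $\kappa=\ln(\Lambda/\mu)/6\pi^2$ below $\Lambda$.

The two conditions of Ref.~\cite{CM} do not control Eq.~(\ref{thresh}). To see
this, take SU(14)$\times$SU(2)$_L\times$SU(2)$_R$ with fermions in
$({\bf14},{\bf2},{\bf1})+(\overline{\bf14},{\bf1},{\bf2})$. Divide the
${\bf14}$ into blocks $a,b,c,d$ of sizes $9,3,1,1$, with
\[
(Y-T_{3R},\,B)=(\tfrac16,\tfrac13),\quad(-\tfrac12,0),\quad
(-\tfrac12,-1),\quad(\tfrac12,-2).
\]
This gives exactly the spectrum of Ref.~\cite{DY}, together with three
right-handed neutrinos. Both $\kappa_G$ and $\Tr(BY)$ vanish. Nevertheless,
the gauge bosons that connect the blocks have the same effect as a shift
\begin{equation}
\delta\ln\Lambda=\frac{21}{4}\,
\ln\frac{M_{ab}^6\,M_{ac}^8}{M_{ad}^7\,M_{bd}^6\,M_{cd}} .
\end{equation}
If the masses in the numerator exceed those in the denominator by 10\%, the
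effective $\Lambda$ rises by a factor of a thousand.

We therefore call a model {\em natural} if
\begin{enumerate}
\item[(1)] no $G$-invariant kinetic term contains Eq.~(\ref{mix}), and
\item[(2)] Eq.~(\ref{thresh}) does not depend on the mass of any heavy vector
or fermion multiplet of the unbroken group.
\end{enumerate}
Condition (2) says that every heavy vector and fermion has $BY=0$. Complete $G$
multiplets with masses far above $M$ give only power corrections, and are
understood to have been removed. The gauge and fermion sectors of
Ref.~\cite{CM} are natural in this sense. Our bound does not cover
cancellations between different heavy multiplets, whether these are tuned or
enforced by an additional symmetry. It needs no assumption about scalars,
although in our model they too have $BY=0$.

\subsection{Sum Rules}

We claim that the light fermions of a natural model satisfy at least one of
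the following sets of conditions:
\begin{align}
\mbox{type I:}&\qquad \sum_{Y=y}B=0\quad\mbox{for every }y\neq0,\label{I}\\
\mbox{type II:}&\qquad \sum_{B=b}Y=0\quad\mbox{for every }b\neq0.\label{II}
\end{align}
Either set implies $\Tr(BY)=0$. Relations of the form (\ref{II}) were used in
Ref.~\cite{AC} to cancel an anomaly in a particular model. Our point is that
one of the two sets is necessary.

To prove this, decompose $B$ and $Y$ along the center and the simple factors of
the Lie algebra of $G$. Suppose that $B$ has a nonzero component in a simple
factor $\fs$. The generators of $\fs$ with $B\neq0$ generate a subalgebra that
is also stable under the generators with $B=0$. This subalgebra is a nonzero
ideal, so it is all of $\fs$. By condition (2), $Y$ commutes with it. Thus
{\em no simple factor contains components of both $B$ and $Y$.}

The kinetic matrix on the center is arbitrary. Condition (1) then requires at
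least one of $B$ and $Y$ to have no component there. Suppose this is true of
$Y$, and let $\gY$ be the sum of the simple factors in which $Y$ has
components. Since $B$ commutes with $\gY$, the fermions with $B=b$ form a
representation $V_b$ of $\gY$, on which $Y$ is traceless. For $b\neq0$ the
heavy states in $V_b$ have $Y=0$, which gives Eq.~(\ref{II}). Exchanging the
roles of $B$ and $Y$ gives Eq.~(\ref{I}).

\subsection{The Number of New Fermions}

We now add two assumptions. First, $X$ is vector-like under the standard model,
so that its masses need not come from electroweak breaking. Second, all
fermions, light or heavy, have ordinary charges,
\begin{equation}
Y+T_3+t/3\in\mathbb{Z},
\label{quant}
\end{equation}
where $t$ is the color triality. This says that color singlets have integer
electric charge. Our main result is that {\em every natural model with these
properties has}
\begin{equation}
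N\geq14 .
\label{bound}
\end{equation}
In particular, the six- and eight-component spectra of
Refs.~\cite{DFW,FOP,FP,DF,DY} have no natural completion with ordinary charges.

Type I is disposed of quickly. Equation~(\ref{I}) requires new fermions with
$Y=1/6$, $-2/3$ and $1/3$. By Eq.~(\ref{quant}) all three are colored, and the
first has half-odd isospin. With their conjugates they give
$N\geq2(6+3+3)=24$. We may therefore assume that $Y\in\gY$. We suppose that
$N\leq13$ and derive a contradiction.

{\em Multiplets.} By a multiplet we will mean a set of fermions with fixed
$B\neq0$ that is irreducible under the combined action of $\gY$, color and
isospin. It is a tensor product of irreducible representations: one for each
simple factor of $\gY$, and one for the parts of color and isospin outside
$\gY$. We use four facts.
\begin{enumerate}
\item[(a)] $Y$ is a sum of traceless operators, one for each simple factor of
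$\gY$. Each is nonzero whenever that factor acts. A multiplet on which $\gY$
acts thus contains both signs of $Y$.
\item[(b)] A state with $Y\neq0$ in a multiplet is light. By
Eq.~(\ref{quant}), this includes every state with $t\neq0$ or half-odd isospin.
\item[(c)] A simple factor $\fs\subset\gY$ that acts on one multiplet also acts
on a multiplet with the opposite sign of $B$. Otherwise the $\fs^2B$ anomaly
would not cancel.
\item[(d)] If the center of SU(3)$_C$ or SU(2)$_L$ has more than one eigenvalue
on a multiplet, it has more than one on the representation of some simple
factor $\fs\subset\gY$. By Schur's lemma it then fails to commute with $\fs$,
so it has more than one eigenvalue on every multiplet on which $\fs$ acts.
\end{enumerate}
It follows that $X$ contains states of half-odd isospin. Indeed, a multiplet
containing a quark doublet $q$ also contains a new state with $Y<0$. If that
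state has integer isospin, (c) and (d) give a state of half-odd isospin with
$B<0$, which must be new.

{\em The new fermions are colorless.} Suppose that $X$ contains colored states.
Since $N\leq13$, it consists of one of the following:
\begin{itemize}
\item a $({\bf3},{\bf2})$, its conjugate, and at most one neutral singlet;
\item a neutral octet, a pair of colorless doublets, and at most one neutral
singlet;
\item a color triplet $T$, its conjugate $\bar T$, a pair of colorless doublets
with $Y=\pm y$, and at most three other states.
\end{itemize}
By Eq.~(\ref{II}), the new states with $B=\pm1/3$ have total hypercharge
$\mp3$. In the third case the SU(3)$^2B$ anomaly gives $T$ and $\bar T$
opposite baryon numbers. Neither can supply this total alone, because $Y_T$ is
not an integer.

If $X$ has no pair of charged colorless singlets, the two weak doublets must
therefore have $B=\pm1/3$. All new states with $Y\neq0$ then form pairs of
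opposite $B$, and the anomaly $\Tr(BY^2)=-3/2$ of the quarks is not canceled.

If there is such a pair, the SU(2)$^2B$ anomaly makes the baryon numbers of the
doublets sum to $-3$. The $Y^2B$ anomaly then makes those of the singlets sum
to a positive number. The singlets thus cannot occupy both levels $B=\pm1/3$.
Hence one doublet has $B=\epsilon/3$, with $\epsilon=\pm1$, and one singlet has
$B=-\epsilon/3$. The other singlet has $B>\epsilon/3$, and the other doublet
has $B=-3-\epsilon/3$. Only $T$ or $\bar T$ can cancel the hypercharge of this
last doublet, so $|2y|=|3Y_T|$. The first doublet is then the only new field
with $Y\neq0$ at $B=\epsilon/3$, so $|2y|=3$. This is impossible, and $X$ is
colorless.

{\em The quark multiplets.} Let $z$ generate the center of SU(3)$_C$, and let
$\omega=e^{2\pi i/3}$. The eigenvalues of $z$ are now $1,\omega$ on $V_{1/3}$
and $1,\omega^2$ on $V_{-1/3}$. On every other $V_b$ with $b\neq0$ we have
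$z=1$. A multiplet containing $q$ states also contains colorless ones, so it is
acted on by a factor $\fs$ that does not commute with $z$. By (c) and (d),
$\fs$ acts on both of $V_{\pm1/3}$ and on no multiplet outside them. We will
show that $\fs=su(n)$, acting in the fundamental representation or its
conjugate.

Write any multiplet on which $\fs$ acts as $r\otimes m$, where $r$ is the
irreducible representation of $\fs$. Then $z$ is a scalar on $m$, since
otherwise it would have three eigenvalues on the product. Hence
$r=r_q\oplus r_0$, where $r_q\otimes m$ consists of ordinary quarks or
antiquarks and $r_0\otimes m$ has $t=0$. Decompose the complexified algebra as
$\fs_{-1}\oplus\fs_0\oplus\fs_1$, where $z$ acts on $\fs_k$ as $\omega^k$. Both
$r_q$ and $r_0$ are irreducible under $\fs_0$, because an invariant subspace of
either one, together with its image under $\fs_{\pm1}$, is invariant under
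$\fs$.

Let $P$ be $1$ on quarks, $-1$ on antiquarks and $0$ on all other states. The
generators in $\fs_k$ change $P$ by $k$. Every derivation of $\fs$ is inner, so
on each of these multiplets $P$ is a constant plus one fixed element of $\fs$.
All trace forms on $\fs$ are positive multiples of each other. Since
$\Tr(PY)>0$ on the multiplet containing $q$, the same holds on all of them.
Since $\Tr\,Y=0$, it follows that $r_0\otimes m$ always contains an eigenspace
with $Y\neq0$. This eigenspace is light, and hence colorless.

In the multiplet containing $q$, we have $Y=1/6$ on all of $r_q\otimes m$.
Therefore $Y=0$ on $m$ and $Y=1/6$ on $r_q$. The colorless eigenspace is then
of the form $r_0'\otimes m$, so $m$ is colorless and color acts on $r_q$.
Choose a simple ideal $\mathfrak{i}\subset\fs_0$ that acts on $r_q$ and
contains a nonzero component of color. It commutes with $Y$, because $Y$ is a
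scalar on $r_q$. In any of our multiplets, $\mathfrak{i}$ thus preserves the
colorless eigenspace. It must annihilate it, since commuting components of
color cannot cancel each other. By irreducibility, $\mathfrak{i}$ annihilates
all of $r_0$.

Now let $\mathfrak{k}\supset\mathfrak{i}$ be the full ideal of $\fs_0$ that
annihilates $r_0$. We can write $r_q=a\otimes e$, where $\mathfrak{k}$ acts
irreducibly on $a$ and trivially on $e$, and $\dim a\geq2$. The generators that
map $r_0$ to $r_q$ are stable under $\mathfrak{k}$. They therefore form a space
$a\otimes{\cal T}$, with ${\cal T}\subset{\rm Hom}(r_0,e)$. For orthogonal
$\alpha,\beta\in a$ and any $\tau,\sigma\in{\cal T}$,
\begin{equation}
[\,\alpha\otimes\tau,(\beta\otimes\sigma)^\dagger\,]=
\begin{cases}
\alpha\beta^\dagger\otimes\tau\sigma^\dagger&\mbox{on }r_q,\\
0&\mbox{on }r_0.
\end{cases}
\end{equation}
This commutator lies in $\mathfrak{k}$, so $\tau\sigma^\dagger$ is a multiple
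of the identity. For fixed nonzero $v\in e$, the span of $a\otimes v$ and the
vectors $\tau^\dagger v$ is then invariant under $\fs_{\pm1}$. These generate a
nonzero ideal, and hence the whole algebra, so the span is all of $r$. Thus
$\dim e=1$, and $\fs_{\pm1}$ contain all matrices that connect $r_q$ and $r_0$.
This proves that $\fs=su(n)$ with $n=\dim r$.

The eigenvalue of $z$ on $r_q$, relative to that on $r_0$, distinguishes
${\bf n}$ from $\bar{\bf n}$. Collecting the multiplets, we have
\begin{equation}
V_{1/3}\supset{\bf n}\otimes m,\qquad V_{-1/3}\supset\bar{\bf n}\otimes m' ,
\end{equation}
and the $\fs^2B$ anomaly gives $\dim m=\dim m'\equiv d$. The antiquarks are
isosinglets with $Y=-\frac16\pm\frac12$. Hence $r_q$ and $m'$ carry no isospin,
and $Y=\pm\frac12$ on $m'$, with equal multiplicities. It follows that $m$
consists of $d/2$ weak doublets.

Let $R$ be the sum of $d/2$ copies of $r_0$, taken over all the factors $\fs$
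that arise in this way. We have found that
\begin{equation}
V_{1/3}\supset R\otimes{\bf2}_L,\qquad
V_{-1/3}\supset\bar R\otimes\{Y=\pm\tfrac12\},\qquad
\Tr_R\,Y=-\tfrac32 .
\label{R}
\end{equation}
The last equation holds because the eighteen $q$ states have total
hypercharge~3.

{\em The partners of the quarks.} Denote the hypercharge on $R$ by $x$. By
Eq.~(\ref{quant}), $x$ is half-odd on states of integer isospin and an integer
on the others. Let $k_1$ count the states of the first kind, and $k_2$ those of
the second kind with $x\neq0$. Then $k_2$ is even, and Eq.~(\ref{R}) makes
$k_1$ odd. Counting the states with $Y\neq0$ in Eq.~(\ref{R}) gives
$N\geq3k_1+4k_2$. This leaves $(k_1,k_2)=(1,2)$, $(3,0)$ and $(1,0)$.

For $(1,2)$, $X$ contains an isotriplet with $Y\neq0$ and three doublets.
Completing these to a vector-like set takes at least $6+8$ states. For $(3,0)$
with an isotriplet in $R$, $X$ contains a quartet and a triplet, both with
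$Y\neq0$, which again takes $8+6$ states.

For $(3,0)$ with three isosinglets, $X$ contains three doublets and at least
three charged singlets. If no two values of $x$ are opposite, six doublets are
needed and $N\geq15$. Otherwise the values are $\pm x_0$ and $-3/2$, with
$x_0>0$. This requires four doublets, and singlets with $Y=\pm1$, $\pm2$ and
$\pm(x_0+\frac12)$, so $N\geq14$.

Only $(1,0)$ remains. Here $R$ consists of one isosinglet with $x=-3/2$, and
possibly states of half-odd isospin with $x=0$. There is a single factor $\fs$,
and $d=2$. Thus $m'$ is the doublet of a factor $su(2)_R\subset\gY$ that
commutes with isospin. The set $X$ contains a doublet $D$ with $Y=-3/2$,
singlets with $Y=1$ and $2$, and their conjugates. The remainder $X'$ is
vector-like and has at most five states.

{\em The remaining anomalies.} Call a multiplet {\em outer} if it is not one of
the two that contain the quarks and antiquarks. By (c), $su(2)_R$ acts on an
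outer multiplet $K$ with $B>0$.

We also need an observation about the doublet $\bar D$ with $Y=3/2$. If it has
$B\neq0$, it lies in an outer multiplet. If it is the only doublet there, the
states with $Y<0$ have integer isospin. Then (c) and (d) give a factor,
different from $\fs$ and $su(2)_R$, that acts on a second outer multiplet
containing a doublet.

Suppose first that $X'$ has no doublets. The observation gives $B(\bar D)=0$.
Also $n=10$, since states of $R$ with $x=0$ would add half-odd isospin to $X'$.
The SU(2)$^2B$ anomaly requires $X'$ to contain isospin at least one, and $K$
needs a state of $X'$ with $Y>0$. Hence $X'$ consists of a $Y=0$ isotriplet,
which must have $B=-5/6$, and one pair of charged singlets.

There is now only one outer state with $Y>0$, so $K$ is the only outer
multiplet on which $\gY$ acts. By (c), $su(2)_R$ is the only factor that acts
on it. Its hypercharges are integers, so it is an $su(2)_R$ triplet, and the
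$su(2)_R^2B$ anomaly gives it $B=5/6$. There is no room in $X'$ for its neutral
member, and the remaining charged singlets have $B=0$. The two quark multiplets
cancel in the cubic anomaly, which leaves
\begin{equation}
\Tr\,B^3=2\left(\tfrac56\right)^3-3\left(\tfrac56\right)^3\neq0 .
\label{cubic}
\end{equation}

Suppose instead that $X'$ contains doublets with $Y=\pm y$, $y>0$. It then
contains at most one other state, a neutral singlet. The only outer states that
can have $Y>0$ belong to $\bar D$ and to the doublet $+y$. Consider the
$su(2)_R$ representation in $K$ that contains the largest hypercharge. It
consists of doublets, and by (a) its mean hypercharge is not negative.

If the mean is positive, its two highest members have $Y>0$. Both positive
doublets then lie in $K$, and by (a) the doublet $-y$ lies in $K$ or has $B=0$.
If the mean is zero, $su(2)_R$ is the only factor acting on $K$, and $K$
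consists of the doublets $\pm y=\pm\frac12$. The observation above then gives
$B(\bar D)=0$. In both cases every light weak doublet has $B\geq0$, and the
SU(2)$^2B$ anomaly cannot cancel. This completes the proof of
Eq.~(\ref{bound}).

\section{A Natural Model with Fourteen New Fermions}

The proof shows how to reach the bound, since Eq.~(\ref{cubic}) is repaired by
one more neutral singlet. In this section we build the corresponding model. We
show that (i) it is natural, (ii) all fourteen new fermions obtain
electroweak-symmetric masses, and (iii) the proton is stable while a baryon
asymmetry can survive. The construction borrows the left-right structure of
Ref.~\cite{PS} and the unification of color with flavor of
Refs.~\cite{AGT,DGT}. As in Ref.~\cite{CM}, we specify the vacuum and do not
study the scalar potential.

\subsection{The Model}

We take
\[
G=\mbox{SU(10)}\times\mbox{SU(4)}\times\mbox{SU(2)}_L\times
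\mbox{SU(2)}_R\times\mbox{U(1)}_B ,
\]
with the chiral fermions
\begin{equation}
\begin{array}{lll}
Q\,({\bf10},{\bf1},{\bf2},{\bf1})_{1/3},&
L\,({\bf1},{\bf4},{\bf2},{\bf1})_{0},&
\Sigma\,({\bf1},{\bf1},{\bf3},{\bf1})_{-5/6},\\[3pt]
Q^c\,(\overline{\bf10},{\bf1},{\bf1},{\bf2})_{-1/3},&
L^c\,({\bf1},\bar{\bf4},{\bf1},{\bf2})_{0},&
S\,({\bf1},{\bf1},{\bf1},{\bf3})_{5/6}.
\end{array}
\end{equation}
The SU(10)$^3$, SU(4)$^3$, SU(10)$^2B$, $B^3$ and gravitational anomalies
cancel between the two rows. The SU(2)$_L^2B$ anomaly is
$10\cdot\frac12\cdot\frac13-2\cdot\frac56=0$, and likewise for SU(2)$_R$. Each
SU(2) has an even number of doublets.

The first nine components of the ${\bf10}$ are three colors in three families.
Hypercharge is $Y=Y_{10}+Y_4+T_{3R}$, where
\begin{equation}
Y_{10}={\rm diag}(\tfrac16,\ldots,\tfrac16,-\tfrac32),\qquad
Y_4={\rm diag}(-\tfrac12,-\tfrac12,-\tfrac12,\tfrac32).
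\end{equation}
The fermions decompose into the three ordinary families, three right-handed
neutrinos, and the fourteen states of Table~1.

\begin{table}[ht]
\caption{The new light fermions. All are color singlets.}
\begin{center}
\begin{tabular}{|c|c|ccc|}
\hline
field&origin&SU(2)$_L$&$Y$&$B$\\
\hline
$D$&$Q$&2&$-3/2$&$1/3$\\
$\bar D$&$L$&2&$3/2$&0\\
$E_1^c,\ E_2^c$&$Q^c$&1&$1,\ 2$&$-1/3$\\
$E_1,\ E_2$&$L^c$&1&$-1,\ -2$&0\\
$\Sigma$&$\Sigma$&3&0&$-5/6$\\
$S^+,S^0,S^-$&$S$&1&$1,\ 0,\ -1$&$5/6$\\
\hline
\end{tabular}
\end{center}
\end{table}

All scalars that break $G$ at the scale $M$ have $B=0$. Eight adjoints of
SU(10) take expectation values proportional to
$({\bf1}_3\otimes\lambda^a)\oplus0$, where the Gell-Mann matrices $\lambda^a$
act on families. Eight adjoints of SU(4) take values proportional to
$\lambda^a\oplus0$. Within SU(10)$\times$SU(4), this leaves color, $Y_{10}$ and
$Y_4$ unbroken. A field $\Omega\,(\overline{\bf10},\bar{\bf4},{\bf1},{\bf1})$,
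with an expectation value in its last row and column, preserves only the sum
$Y_{10}+Y_4$. Finally $\Delta\,({\bf1},{\bf10},{\bf1},{\bf3})$ gives the
right-handed neutrinos Majorana masses and completes the breaking to
hypercharge.

The Yukawa couplings $QQ^c$ and $LL^c$ come from complex bidoublets with $B=0$,
in the ${\bf1}+{\bf99}$ of SU(10) and the ${\bf1}+{\bf15}$ of SU(4). These
contain a separate weak doublet for every entry of every Yukawa matrix. The
light Higgs field is one tuned combination of them, as usual in unified models.

Baryon number is broken near the TeV scale by two scalars $\chi$ and $\chi'$,
with $B=1/3$ and $5/3$ and no other charges. A heavy singlet with $B=1$
generates the operator $\chi^5\chi'^*$, which gives their relative phase a
mass. We also add heavy vector-like fermions $F+\bar F$ and $F^c+\bar F^c$.
Here $F$ and $F^c$ have the nonabelian quantum numbers of $Q$ and $Q^c$, but
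$B=0$. The interactions
\begin{equation}
\chi^*Q\bar F+M_F\bar FF+\Omega FL
+\chi\,Q^c\bar F^c+M_F'\bar F^cF^c+\Omega^*F^cL^c
+\chi'\Sigma\Sigma+\chi'^*SS
\end{equation}
are gauge invariant; we have suppressed the Yukawa couplings. Integrating out
the heavy fermions gives
\begin{equation}
\lambda_D\,\chi^*D\bar D+\lambda_1\,\chi E_1^cE_1+\lambda_2\,\chi E_2^cE_2 .
\end{equation}
Every field in Table~1 thus becomes massive when U(1)$_B$ breaks. None is
colored, and none needs a large coupling to the Higgs doublet, so the Higgs
constraints on a fourth family do not apply.

The model is natural. Hypercharge lies in a semisimple group that commutes with
$B$, so $\kappa_G=0$. Every heavy vector and fermion has $B=0$, and every
scalar has $B=0$ or $Y=0$. Each term in Eq.~(\ref{thresh}) therefore vanishes
separately, for any heavy masses. This shows that Eq.~(\ref{bound}) is sharp.

The coupling $g_B$ is a free parameter, and
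\begin{equation}
m_B=\frac{g_B}{3}\sqrt{v^2+25v'^2},
\end{equation}
where $v/\sqrt2$ and $v'/\sqrt2$ are the expectation values of $\chi$ and
$\chi'$. For $v=2v'=1.4$~TeV, a mass of 50~GeV corresponds to $g_B\approx0.04$.

The scale $M$ is limited by the matching of gauge couplings,
$\alpha_3^{-1}=3\alpha_{10}^{-1}$ and
$\alpha'^{-1}=5\alpha_{10}^{-1}+6\alpha_4^{-1}+\alpha_R^{-1}$. At 1~TeV,
$\alpha'^{-1}\approx95.8$ and $\alpha_3^{-1}\approx11.2$. The one-loop
coefficients above this scale are $125/6$ and $-7$, so
\begin{equation}
6\alpha_4^{-1}+\alpha_R^{-1}\approx77-5.2\ln(M/{\rm TeV}).
\end{equation}
For example, $M=100$~TeV allows $\alpha_4^{-1}=5$ and $\alpha_R^{-1}=23$. With
the scalars listed above, SU(2)$_R$ then becomes strong roughly an order of
magnitude above $M$.

Such a low $M$ calls for care with flavor. The adjoint expectation values were
chosen to preserve a global family SU(3). Gauge exchange among quarks therefore
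gives only family-invariant operators. These cause no tree-level meson mixing
if the quark Yukawa matrices are Hermitian. We have not analyzed flavor
violation from scalar exchange or in the lepton sector.

One small parameter is required. The unbroken gauge group allows a mass term
$m_0\,e^cE_1$, which mixes $E_1^c$ with the ordinary leptons. This term is odd
under the parity that reverses the last component of every SU(10) and SU(4)
index. All the expectation values above preserve that parity, so
$m_0\ll v$ is technically natural.

\subsection{Proton Stability and the Baryon Asymmetry}

Since $\chi$ has $B=1/3$, no remnant of U(1)$_B$ protects the proton. The
protection comes instead from
\begin{equation}
\zeta={\rm diag}(e^{2\pi i/9},\ldots,e^{2\pi i/9},1)\in\mbox{SU(10)} .
\end{equation}
The adjoint and Higgs expectation values are block diagonal, and that of
$\Omega$ carries only the tenth index. Hence $\zeta$ generates an unbroken
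$Z_9$ gauge symmetry. On the light fields it counts ordinary quarks modulo
nine. Their baryon number ${\cal B}$ thus obeys
\begin{equation}
\Delta{\cal B}=0\pmod3 .
\end{equation}
Proton decay and neutron--antineutron oscillation are forbidden for operators
of any dimension. The use of such a $Z_9$, and its origin in color-flavor
unification, are due to Ref.~\cite{DGT}.

To follow the baryon asymmetry, assign lepton number $L=1$ to $D$, $E_1$ and
$E_2$, and $L=-1$ to their conjugates. Assign $L=0$ to $\Sigma$, $S$ and the
light scalars. Then ${\cal B}-L$ has no SU(2)$_L$ anomaly. It is conserved by
the renormalizable interactions below the right-handed neutrino masses,
including $m_0$. An asymmetry produced in right-handed neutrino decays
\cite{FY} therefore survives. If the new fermions have disappeared from the
plasma before the electroweak crossover, the usual relation
${\cal B}=\frac{28}{79}({\cal B}-L)$ applies \cite{HT}. At these scales the
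decay asymmetry would need resonant enhancement \cite{PU}, and we do not
compute its size.

No charged particle need be stable. The field $E_1$ decays to ordinary leptons
through $m_0$, and Higgs Yukawa couplings connect $D$ and $E_2$ to it. The
charged members of $\Sigma$ and $S$ receive positive radiative mass shifts and
decay to the neutral ones through $W$ and $W_R$ exchange. The unbroken element
$e^{6\pi iB}$ makes the lightest of these neutral states stable. Its relic
density is left open.

\section{Residual Mixing and Leptonic Decays}

With the boundary condition fixed, the leptonic coupling of the $\gamma_B$ is
calculable. The Dirac fields $D$, $E_1$ and $E_2$ contribute $-1$, $-1/3$ and
$-2/3$ to $\Tr(BY)$, against $+2$ from the quarks. The fields $\Sigma$ and $S$
contribute nothing. If we neglect the Higgs couplings of the new fermions, the
low-energy running is that of Ref.~\cite{CM}, with
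\begin{equation}
\Lambda=M_D^{1/2}\,M_{E_1}^{1/6}\,M_{E_2}^{1/3}.
\label{Lam}
\end{equation}

Above $\Lambda$ the running starts at two loops. At $\kappa=0$ the general
result \cite{twoloop} reduces to
\begin{equation}
\frac{d\kappa}{d\ln\mu}=-\frac{b_2}{128\pi^4},\qquad
b_2=2\sum_j g_j^2\,\Tr(BYC_j)-\sum|h|^2\,(B_1Y_1+B_2Y_2).
\end{equation}
Here $C_j$ is the quadratic Casimir of the $j$th gauge group. The last sum runs
over the component Yukawa terms $h\,\phi\,\psi_1\psi_2$. In our model
$\Tr(BYC_3)=8/3$, $\Tr(BYC_2)=0$ and $\Tr(BY^3)=-40/9$, while Eq.~(\ref{II})
gives $\Tr(B^3Y)=0$. Thus
\begin{equation}
b_2=\tfrac{16}{3}g_3^2-\tfrac{80}{9}g'^2-\tfrac53y_t^2
+\lambda_D^2+\tfrac13\lambda_1^2+\tfrac23\lambda_2^2 .
\end{equation}
For unit $\lambda$'s, $b_2\approx4.6$ near 10~TeV. The running from 100~TeV to
1~TeV is then equivalent to raising $\Lambda$ by about 10\%. We have not
computed the two-loop matching terms, which lack this logarithm.

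For $2m_b\ll m_B\ll m_Z$, decays to leptons proceed through mixing with the
photon. The top quark carries two thirds of the quark contribution to this
mixing, and the five light flavors carry the rest. Evaluating the light-quark
loop on shell gives $\kappa_\gamma=I/6\pi^2$, where
\begin{equation}
I=\ln\frac{\Lambda}{m_t}
+\frac13\Big(\ln\frac{m_t}{m_B}+\frac56+\frac{i\pi}{2}\Big).
\end{equation}
The coupling to a charged lepton is $e^2g_B\kappa_\gamma$, and the coupling to
each of the fifteen light quark states is $g_B/3$. At leading order,
\begin{equation}
\frac{\Gamma(\gamma_B\to\mu^+\mu^-)}{\Gamma(\gamma_B\to\mbox{hadrons})}
=\frac{4}{15}\Big(\frac{\alpha}{\pi}\Big)^2|I|^2 .
\end{equation}
This is about $1.2\times10^{-5}$ for $m_B=20$~GeV and $\Lambda=1$~TeV. The
ratio depends neither on $g_B$ nor on the heavy spectrum. A measurement of it
would fix the combination of masses in Eq.~(\ref{Lam}). That could be tested
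directly, since $D$ and $E_2$ contain doubly charged leptons.

\section{Conclusions}

We have shown that a nonabelian embedding and $\Tr(BY)=0$ do not by themselves
control the mixing of baryon number with hypercharge. If the one-loop mixing is
to be independent of the heavy masses, the light fermions must obey
Eq.~(\ref{I}) or Eq.~(\ref{II}). With vector-like new fermions and ordinary
charges, anomaly cancellation then requires at least fourteen new Weyl
components, for any gauge group. The familiar smaller models remain consistent
effective theories, but their small mixing cannot be explained in this way.

Fourteen components are also enough. The model of Section~3 achieves the goal
of Ref.~\cite{CM} without a chiral fourth family or fractional charges. It has
no one-loop threshold correction to the mixing, and its proton is exactly
stable. Its flavor physics and cosmological abundances remain to be worked out.
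It predicts doubly charged leptons whose masses, together with that of $E_1$,
determine the leptonic branching fraction of the $\gamma_B$.

\begin{thebibliography}{99}
\bibitem{CM} C.~D.~Carone and H.~Murayama, Phys.\ Rev.\ D {\bf52}, 484 (1995),
hep-ph/9501220.
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B {\bf166}, 196 (1986).
\bibitem{DY} B.~A.~Dobrescu and F.~Yu, arXiv:2112.05392.
\bibitem{DFW} M.~Duerr, P.~Fileviez P\'erez and M.~B.~Wise, Phys.\ Rev.\ Lett.\
{\bf110}, 231801 (2013), arXiv:1304.0576.
\bibitem{FOP} P.~Fileviez P\'erez, S.~Ohmer and H.~H.~Patel, Phys.\ Lett.\ B
{\bf735}, 283 (2014), arXiv:1403.8029.
\bibitem{FP} P.~Fileviez P\'erez, arXiv:2406.06866.
\bibitem{DF} B.~A.~Dobrescu and C.~Frugiuele, Phys.\ Rev.\ Lett.\ {\bf113},
061801 (2014).
\bibitem{DiMauro} For a recent example see M.~Di~Mauro, arXiv:2610.14188.
\bibitem{FRT} B.~Fornal, A.~Rajaraman and T.~M.~P.~Tait, Phys.\ Rev.\ D
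{\bf92}, 055022 (2015), arXiv:1506.06131.
\bibitem{FO} P.~Fileviez P\'erez and S.~Ohmer, arXiv:1612.07165.
\bibitem{thr} K.~R.~Dienes, C.~Kolda and J.~March-Russell, hep-ph/9610479;
T.~Gherghetta, J.~Kersten, K.~Olive and M.~Pospelov, arXiv:1909.00696.
\bibitem{match} S.~Weinberg, Phys.\ Lett.\ B {\bf91}, 51 (1980); L.~J.~Hall,
Nucl.\ Phys.\ B {\bf178}, 75 (1981). For several U(1) factors see
R.~M.~Fonseca, M.~Malinsk\'y and F.~Staub, arXiv:1308.1674.
\bibitem{AC} A.~Aranda and C.~D.~Carone, hep-ph/0012092.
\bibitem{PS} J.~C.~Pati and A.~Salam, Phys.\ Rev.\ D {\bf10}, 275 (1974).
\bibitem{AGT} B.~C.~Allanach, B.~Gripaios and J.~Tooby-Smith,
arXiv:2104.14555.
\bibitem{DGT} J.~Davighi, A.~Greljo and A.~E.~Thomsen, arXiv:2202.05275;
J.~Davighi, arXiv:2206.04482. See also A.~Delgado and S.~Koren,
arXiv:2605.30413.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B {\bf174}, 45 (1986).
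\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D {\bf42}, 3344
(1990).
\bibitem{PU} A.~Pilaftsis and T.~E.~J.~Underwood, Nucl.\ Phys.\ B {\bf692},
303 (2004).
\bibitem{twoloop} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf222},
83 (1983); M.~Luo and Y.~Xiao, hep-ph/0212152.
\end{thebibliography}

\end{document}
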